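\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mR}{\mathbb R}
\newcommand{\mN}{\mathbb N}
\newcommand{\mE}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\mH}{\mathbb H}
\newcommand{\sF}{\mathscr F}
\newcommand{\bC}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Density dependent SDEs with stable noise]
{A short proof of the well-posedness of density dependent SDEs driven by
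$\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wu and Hao on density dependent SDEs
with $\alpha$-stable noise, $\alpha\in(1,2)$. Existence, the density bound and
the $L^1$-convergence of Euler's scheme follow from one two-sided estimate,
which holds for every bounded adapted drift and is obtained by integrating a
scalar differential inequality. Uniqueness of the density and its H\"older
continuity follow from one Gronwall estimate for translates. We also prove the
two uniqueness results for classical SDEs that the original argument quotes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in(1,2)$, and let $L$ be the rotationally invariant $\alpha$-stable
process in $\mR^d$ with L\'evy measure $\nu(\dif z)=|z|^{-d-\alpha}\dif z$.
Given a bounded Borel map $b:\mR_+\times\mR^d\times\mR_+\to\mR^d$ and a
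probability measure $\mu_0$ on $\mR^d$, we study the density dependent SDE
(DDSDE)
\begin{align}\label{eq:SDE}
\dif X_t=b(t,X_t,\rho_t(X_t))\dif t+\dif L_t,\qquad X_0\sim\mu_0,
\end{align}
in which $\rho_t$ is the Lebesgue density of $X_t$ itself.

\medskip

With Brownian noise, such equations go back to Barbu and R\"ockner \cite{BR18},
who solved them through the nonlinear Fokker--Planck equation; see \cite{BR22}
for that approach with stable noise. Hao, R\"ockner and Zhang \cite{HRZ21}
constructed solutions by Euler's scheme instead. Wu and Hao \cite{WH23} carried
this construction over to \eqref{eq:SDE} and proved Theorem \ref{th:main} below.
They bound the densities of the scheme by induction over the time grid, and make
them precompact by H\"older estimates in space and time. For strong uniqueness
they bootstrap a Schauder estimate in Besov spaces. They quote weak and pathwise
uniqueness for SDEs without density dependence; the latter is due to Priola
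\cite{Pr12} (see \cite{CZZ21} for time dependent drifts). Song and Hao
\cite{SH24} later used the estimates of \cite{WH23} to find a rate of
convergence. Heat kernel bounds for Euler schemes with stable noise are also
proved in \cite{HSY21,FJM24}.

\medskip

Our aim is a simpler proof. It rests on a property that the stable density $p_t$
has and the Gaussian density lacks: $\nabla\log p_t$ is bounded, and its bound is
integrable at $t=0$. As a result, for \emph{any} bounded adapted drift, the laws
$\mu_t$ of the process have densities satisfying
\begin{align}\label{eq:key}
\e^{-\lambda(t-s)^{1-1/\alpha}}\,p_{t-s}*\mu_s\le\rho_t\le
\e^{\lambda(t-s)^{1-1/\alpha}}\,p_{t-s}*\mu_s,\qquad 0\le s<t.
\end{align}
The proof takes a few lines and involves no time grid. With $s=0$,
\eqref{eq:key} is the required density bound. With $s$ close to $t$, it turns
convergence in law into $L^1$-convergence of densities, so no regularity estimate
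for the scheme is needed. For uniqueness, we compare one density with the
translate by $z$ of another. The case $z=0$ shows that they agree, and the case
$z\ne0$ gives their H\"older continuity. This replaces the Besov spaces, the
Schauder estimate and the bootstrap.

\medskip

To state the theorem, write $\|\cdot\|_q$ for the norm of $L^q=L^q(\mR^d)$. For
$\beta\in(0,1)$, let $\bC^\beta$ be the space of functions on $\mR^d$ with
$$
\|f\|_{\bC^\beta}:=\sup_x|f(x)|+[f]_\beta<\infty,\qquad
[f]_\beta:=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\beta}.
$$
Given $T>0$ and $N\in\mN$, put $h:=T/N$ and $\phi_N(s):=h\lfloor s/h\rfloor$.
Take $X_0\sim\mu_0$ independent of $L$. Euler's scheme is
\begin{align}\label{eq:Euler}
X^N_t=X_0+\int_0^tb^N(s,X^N_{\phi_N(s)})\dif s+L_t,\qquad
b^N(s,x):=\one_{\{s\ge h\}}\,b(s,x,\rho^N_{\phi_N(s)}(x)),
\end{align}
where $\rho^N_t$ is the density of $X^N_t$. This defines $X^N_t$ step by step for
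all $t\ge0$. The densities exist for $t>0$ because each step adds an independent
stable increment.

\begin{definition}[Weak solutions]\label{def:weak}
A weak solution of \eqref{eq:SDE} is a pair $(X,L)$ of c\`adl\`ag adapted
processes on a filtered probability space $(\Omega,\sF,\mP;(\sF_t)_{t\ge0})$ with
the following properties.
\begin{enumerate}[(i)]
\item $X_0$ has law $\mu_0$, and $L$ is an $\alpha$-stable process as above with
respect to $(\sF_t)$, so that $L_t-L_s$ is independent of $\sF_s$ for $s<t$.
\item $X_t$ has a density $\rho_t$ for every $t>0$, and almost surely
$$
X_t=X_0+\int_0^tb(s,X_s,\rho_s(X_s))\dif s+L_t,\qquad t\ge0.
$$
\end{enumerate}
Weak uniqueness means that $\mu_0$ determines the law of $X$. Strong (pathwise)
uniqueness means that two solutions on the same filtered space, with the same
$X_0$ and $L$, coincide.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{WH23}}]\label{th:main}
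Let $\alpha\in(1,2)$, let $b$ be bounded and Borel, and let $u\mapsto b(t,x,u)$
be continuous for each $(t,x)$.

\smallskip\noindent
{\bf (Existence)} Given $T>0$ and any $\mu_0$, one can find a weak solution
$(X,L)$ of \eqref{eq:SDE} and a subsequence $(N_k)$ such that, for all
$t\in(0,T]$,
\begin{align}\label{eq:bound}
\rho_t(y)\le c\int_{\mR^d}\frac{t}{(t^{1/\alpha}+|x-y|)^{d+\alpha}}\mu_0(\dif x)
\end{align}
with $c=c(T,d,\alpha,\|b\|_\infty)$, and
\begin{align}\label{eq:conv}
\lim_{k\to\infty}\|\rho^{N_k}_t-\rho_t\|_1=0,\qquad
\lim_{k\to\infty}\int_0^T\|\rho^{N_k}_s-\rho_s\|_1\dif s=0.
\end{align}
In particular, $\mE f(X^{N_k}_t)\to\mE f(X_t)$ for every bounded measurable $f$.

\smallskip\noindent
{\bf (Uniqueness)} Let $\mu_0(\dif x)=\rho_0(x)\dif x$, and assume that for some
$\ell>0$ and all $t,x,u_1,u_2$,
\begin{align}\label{eq:Lip}
|b(t,x,u_1)-b(t,x,u_2)|\le\ell|u_1-u_2|.
\end{align}
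{\bf i)} Weak uniqueness holds when $\rho_0\in L^q$ with
$q\in(\frac d{\alpha-1},\infty]$.\\
{\bf ii)} Strong uniqueness holds when $\rho_0\in\bC^{\beta_0}$ and
$\sup_{t,u}\|b(t,\cdot,u)\|_{\bC^{\beta_0}}<\infty$ with
$\beta_0\in(1-\alpha/2,1)$.
\end{theorem}

\begin{remark}
No lemma of \cite{WH23} and no well-posedness theorem for SDEs or PDEs is used.
Beyond textbook facts, such as It\^o's formula and the theorems of Prokhorov and
Skorokhod, the only input is the Blumenthal--Getoor estimate \eqref{eq:BG} for
the density of $L_t$.
\end{remark}

\begin{remark}
Several ingredients have predecessors. For Markovian drifts, two-sided bounds by
$p_t$ were obtained from perturbation series in \cite{BJ07,JS10}. For Brownian
noise, density bounds under bounded path dependent drifts are in \cite{BK14}.
Comparing $X_t$ with $X_s+L_t-L_s$ for $s$ near $t$ is the idea used by
Debussche and Fournier \cite{DF13} to prove that densities exist. The case $z=0$
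of our translation estimate is essentially the uniqueness argument of
\cite{HRZ21,WH23}. Lemma \ref{lem:weak} uses the usual induction on
finite-dimensional laws (see \cite{Ye26} for a recent instance). Lemma
\ref{lem:path} adapts the Brownian argument of Fedrizzi and Flandoli \cite{FF10},
with their iteration replaced by one bound on an operator norm.
\end{remark}

Section \ref{sec:pre} collects the facts we need about the noise. Section
\ref{sec:dens} proves \eqref{eq:key}, Section \ref{sec:lin} treats uniqueness
without density dependence, and Section \ref{sec:main} proves Theorem
\ref{th:main}.

\medskip

We write $A\lesssim B$ for $A\le cB$, where the constant $c$ may vary from line
to line, and $C_b^\infty$ for the bounded smooth functions with bounded
derivatives of all orders. If $X_t$ has an absolutely continuous law $\mu_t$, we
take $\rho_t(x)$ to be the limit of the averages of its density over the balls
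$\{|y-x|<1/n\}$, and $0$ where there is no finite limit. This version is Borel in
$(t,x)$. By Fubini's theorem, any other jointly Borel version gives the same
equation and the same scheme.

\section{Preliminaries}\label{sec:pre}

\subsection{The stable kernel and It\^o's formula}

Let $p_t$ be the density of $L_t$. It is smooth and even. We write $P_tf:=p_t*f$
for functions and $P_t\mu:=p_t*\mu$ for measures, with $P_0f:=f$, and denote the
generator of $(P_t)$ by $\Delta^{\alpha/2}$. By \cite[Theorem 2.1]{BG60} and
scaling, there is $c=c(d,\alpha)$ such that for all $t>0$ and $x\in\mR^d$,
\begin{align}\label{eq:BG}
\frac{c^{-1}t}{(t^{1/\alpha}+|x|)^{d+\alpha}}\le p_t(x)\le
\frac{c\,t}{(t^{1/\alpha}+|x|)^{d+\alpha}}.
\end{align}
A well-known consequence (see \cite{BJ07}) is that, for some
$\kappa=\kappa(d,\alpha)$,
\begin{align}\label{eq:grad}
|\nabla p_t(x)|\le\kappa t^{-1/\alpha}p_t(x).
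\end{align}
Indeed, $p_t(x)=\mE[(4\pi S_t)^{-d/2}\e^{-|x|^2/(4S_t)}]$ for an
$\alpha/2$-stable subordinator $S$. Hence
$\nabla p_t(x)=-2\pi x\,\bar p_t(x,0,0)$, where $\bar p_t$ is the stable density
given by the same formula in dimension $d+2$. Applying \eqref{eq:BG} in
dimensions $d+2$ and $d$ gives \eqref{eq:grad}.

From \eqref{eq:grad}, and from \eqref{eq:BG} with Jensen's inequality, we get for
bounded Borel $f$ and for $g\in L^q$, $q\in[1,\infty]$,
\begin{align}\label{eq:semi}
|\nabla P_tf|\le\kappa t^{-1/\alpha}P_t|f|,\qquad
\|P_tg\|_\infty\lesssim t^{-d/(\alpha q)}\|g\|_q.
\end{align}

We say that $X$ \emph{has drift bounded by $K$} if, on some filtered probability
space,
\begin{align}\label{eq:class}
X_t=X_0+\int_0^ta_s\dif s+L_t,\qquad |a_s|\le K,
\end{align}
where $X_0$ is $\sF_0$-measurable, $a$ is progressively measurable, and $L$ is
$\alpha$-stable with respect to $(\sF_t)$. Let $\widetilde{\mathcal N}$ be the
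compensated jump measure of $L$, and put $D_zu(r,x):=u(r,x+z)-u(r,x)$. For
$u\in C_b^{1,2}$, It\^o's formula \cite[Chapter II, Theorem 5.1]{IW89} reads
\begin{align}\label{eq:Ito}
\begin{split}
u(t,X_t)=u(s,X_s)&+\int_s^t(\partial_ru+\Delta^{\alpha/2}u+a_r\cdot\nabla u)(r,X_r)\dif r\\
&+\int_s^t\!\!\int_{\mR^d}D_zu(r,X_{r-})\,\widetilde{\mathcal N}(\dif r,\dif z).
\end{split}
\end{align}
The last term is an $L^2$-martingale in $t$, since $|D_zu|\lesssim1\wedge|z|$.

\subsection{Two elementary estimates}

The next two lemmas are standard, and are needed only for uniqueness.

\begin{lemma}\label{lem:holder}
Let $0<\beta<\eta<1$. For $f\in\bC^\beta$ and $t\in(0,1]$,
$$
\|\nabla P_tf\|_{\bC^\eta}\le c(d,\alpha,\beta,\eta)\,t^{-(1+\eta-\beta)/\alpha}[f]_\beta.
$$
\end{lemma}

\begin{proof}
We have $\nabla P_tf(x)=\int\nabla p_t(y)(f(x-y)-f(x))\dif y$, so by
\eqref{eq:grad} and scaling,
$$
\|\nabla P_tf\|_\infty\le\kappa t^{-1/\alpha}[f]_\beta\,\mE|L_t|^\beta
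\lesssim t^{-(1-\beta)/\alpha}[f]_\beta.
$$
Since $\nabla P_tf=P_{t/2}\nabla P_{t/2}f$, \eqref{eq:semi} then gives
$\|\nabla^2P_tf\|_\infty\lesssim t^{-(2-\beta)/\alpha}[f]_\beta$. Now apply
$[g]_\eta\le2\|g\|_\infty^{1-\eta}\|\nabla g\|_\infty^\eta$ to $g=\nabla P_tf$.
\end{proof}

\begin{lemma}[Gronwall's inequality]\label{lem:gron}
Let $0\le\theta<1-1/\alpha$ and $m,M\ge0$. If $w:[0,T]\to\mR_+$ is bounded and
measurable, and
$$
w(t)\le m+M\int_0^t(t-s)^{-1/\alpha}s^{-\theta}w(s)\dif s,\qquad t\in[0,T],
$$
then $w\le c(\alpha,\theta,M,T)\,m$.
\end{lemma}

\begin{proof}
Take $r>1$ with $r(\theta+1/\alpha)<1$, and let $r'$ be its conjugate exponent.
The integral $\int_0^t(t-s)^{-r/\alpha}s^{-r\theta}\dif s=c\,t^{1-r(\theta+1/\alpha)}$
is bounded on $[0,T]$. Thus H\"older's inequality gives
$w(t)^{r'}\lesssim m^{r'}+\int_0^tw(s)^{r'}\dif s$, and the ordinary Gronwall
lemma applies.
\end{proof}

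\section{Estimates of densities for bounded adapted drifts}\label{sec:dens}

Throughout this section $X$ is as in \eqref{eq:class}, $\mu_t$ is the law of
$X_t$, and
$$
\gamma:=1-1/\alpha>0,\qquad\lambda:=\kappa K/\gamma.
$$

\begin{lemma}[Duhamel's formula]
Let $0\le s\le r\le t$, let $f\in C_b^\infty(\mR^d)$, and let $G$ be a bounded
$\sF_s$-measurable random variable. Then
\begin{align}\label{eq:Duh}
\mE[G\,P_{t-r}f(X_r)]=\mE[G\,P_{t-s}f(X_s)]
+\int_s^r\mE[G\,a_v\cdot\nabla P_{t-v}f(X_v)]\dif v.
\end{align}
\end{lemma}

\begin{proof}
The function $u(v,x):=P_{t-v}f(x)$ solves $\partial_vu+\Delta^{\alpha/2}u=0$.
Apply \eqref{eq:Ito} on $[s,r]$, multiply by $G$ and take expectations.
\end{proof}

\begin{theorem}\label{th:key}
For every $t>0$, $X_t$ has a density $\rho_t$, and for $0\le s<t$,
\begin{align}\label{eq:two}
\e^{-\lambda(t-s)^\gamma}P_{t-s}\mu_s\le\rho_t\le\e^{\lambda(t-s)^\gamma}P_{t-s}\mu_s.
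\end{align}
\end{theorem}

\begin{proof}
Take $f\in C_b^\infty(\mR^d)$ with $\inf f>0$, and set
$g(r):=\mE P_{t-r}f(X_r)\ge\inf f$. By \eqref{eq:Duh} with $G=1$, the function
$g$ is Lipschitz on $[s,t]$. By \eqref{eq:semi}, for a.e.\ $r$,
$$
|g'(r)|\le K\,\mE|\nabla P_{t-r}f(X_r)|\le\kappa K(t-r)^{-1/\alpha}g(r).
$$
Dividing by $g(r)$ and integrating gives
$|\log g(t)-\log g(s)|\le\lambda(t-s)^\gamma$, that is,
$$
\e^{-\lambda(t-s)^\gamma}\int f\,P_{t-s}\mu_s\,\dif x\le\int f\,\dif\mu_t\le
\e^{\lambda(t-s)^\gamma}\int f\,P_{t-s}\mu_s\,\dif x.
$$
Taking $f=\varphi+\varepsilon$ and letting $\varepsilon\downarrow0$ extends this
to all nonnegative $\varphi\in C_c^\infty(\mR^d)$. So the same inequalities hold
between the measures. Hence $\mu_t$ has a density satisfying \eqref{eq:two}
almost everywhere. Our version satisfies it everywhere it is defined by a limit;
in particular the upper bound holds at every point, as $P_{t-s}\mu_s$ is
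continuous.
\end{proof}

\begin{corollary}\label{cor:L1}
Let $X^n$, $n\in\mN$, and $X$ have drifts bounded by the same $K$, with laws
$\mu^n_t,\mu_t$ and densities $\rho^n_t,\rho_t$. Let $t_n\to t>0$. If
$X^n_{t_n-\delta}\to X_{t-\delta}$ in law for every $\delta\in(0,t)$, then
$\|\rho^n_{t_n}-\rho_t\|_1\to0$.
\end{corollary}

\begin{proof}
Fix $\delta\in(0,t)$. Since $p_\delta$ is bounded and continuous, the probability
densities $P_\delta\mu^n_{t_n-\delta}$ converge pointwise to
$P_\delta\mu_{t-\delta}$. By Scheff\'e's lemma they converge in $L^1$. By
\eqref{eq:two}, both $\|\rho^n_{t_n}-P_\delta\mu^n_{t_n-\delta}\|_1$ and
$\|\rho_t-P_\delta\mu_{t-\delta}\|_1$ are at most $\e^{\lambda\delta^\gamma}-1$.
Therefore
$$
\limsup_{n\to\infty}\|\rho^n_{t_n}-\rho_t\|_1\le2(\e^{\lambda\delta^\gamma}-1),
$$
and we let $\delta\downarrow0$.
\end{proof}

\section{Uniqueness for SDEs without density dependence}\label{sec:lin}

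In this section $B:\mR_+\times\mR^d\to\mR^d$ is bounded and Borel, and we look at
\begin{align}\label{eq:lin}
X_t=X_0+\int_0^tB(s,X_s)\dif s+L_t.
\end{align}
Both lemmas below are known, and \cite{WH23} quotes them. We include short proofs
so that no part of Theorem \ref{th:main} is left to a citation.

\begin{lemma}\label{lem:weak}
Two weak solutions $X,X'$ of \eqref{eq:lin} with the same initial law have the
same law.
\end{lemma}

\begin{proof}
Let $0=t_0<t_1<\cdots$. Suppose that $(X_{t_0},\dots,X_{t_n})$ and
$(X'_{t_0},\dots,X'_{t_n})$ have the same law, as they do for $n=0$. Let $G,G'$
be the values of one bounded Borel function at these two vectors. Define signed
measures $\sigma_t$ on $\mR^d$ by
$$
\sigma_t(f):=\mE[Gf(X_{t_n+t})]-\mE'[G'f(X'_{t_n+t})].
$$
Then $\sigma_0=0$, so \eqref{eq:Duh} gives
$\sigma_t(f)=\int_0^t\sigma_s\big(B(t_n+s,\cdot)\cdot\nabla P_{t-s}f\big)\dif s$
for $f\in C_b^\infty$. Taking the supremum over $|f|\le1$ and using
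\eqref{eq:semi}, we find that the total variation norms satisfy
$$
\|\sigma_t\|_{\rm var}\le\kappa\|B\|_\infty\int_0^t(t-s)^{-1/\alpha}\|\sigma_s\|_{\rm var}\dif s.
$$
By Lemma \ref{lem:gron}, $\sigma_t=0$ for all $t$. The choice $t=t_{n+1}-t_n$
gives the induction step, so all finite-dimensional laws agree.
\end{proof}

\begin{lemma}\label{lem:path}
Assume that $M:=\sup_{t\le T}\|B(t,\cdot)\|_{\bC^\beta}<\infty$ for some
$\beta\in(1-\alpha/2,1)$. Then two solutions $X,Y$ of \eqref{eq:lin} on the same
filtered space, with the same $L$ and with $X_0=Y_0$, coincide on $[0,T]$.
\end{lemma}

\begin{proof}
Since $1<\alpha<2$ and $1-\alpha/2<\beta<1$, we can choose $\eta$ with
$$
\max\{\beta,\alpha/2\}<\eta<\min\{1,\alpha+\beta-1\}.
$$
Then $\delta:=1-(1+\eta-\beta)/\alpha>0$. Let $0<\tau\le1\wedge T$. The constants
below depend only on $d,\alpha,\beta,\eta,M$.

Let $\mH$ be the space of Borel functions $f:[0,\tau]\times\mR^d\to\mR$ with
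$\|f\|_\mH:=\sup_s\|f(s,\cdot)\|_{\bC^\beta}<\infty$, and set
$$
I(f):=\int_0^\tau\big(f(s,X_s)-f(s,Y_s)\big)\dif s,\qquad
\Lambda:=\sup_{\|f\|_\mH\le1}\|I(f)\|_{L^2(\Omega)}\le2\tau.
$$
For $t\le\tau$, the $i$-th coordinate of $X_t-Y_t$ is $I(\one_{[0,t]}B^i)$. Hence
\begin{align}\label{eq:XY}
\|X_t-Y_t\|_{L^2(\Omega)}\lesssim\Lambda,\qquad t\le\tau.
\end{align}
We show that $\Lambda=0$ when $\tau$ is small.

The supremum defining $\Lambda$ may be restricted to
$f\in C_b^\infty([0,\tau]\times\mR^d)$. To see this, extend $f$ by zero in time
and mollify it in $(s,x)$. The resulting $f_n$ satisfy $\|f_n\|_\mH\le\|f\|_\mH$
and $f_n\to f$ a.e. Since $X_s$ and $Y_s$ have densities by Theorem \ref{th:key},
$I(f_n)\to I(f)$ in $L^2(\Omega)$.

For such a smooth $f$ with $\|f\|_\mH\le1$, put
$u(s,\cdot):=\int_s^\tau P_{r-s}f(r,\cdot)\dif r$. Then $u\in C_b^{1,2}$,
$\partial_su+\Delta^{\alpha/2}u=-f$ and $u(\tau,\cdot)=0$. Lemma \ref{lem:holder}
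gives $\|\nabla u(s,\cdot)\|_{\bC^\eta}\lesssim\tau^\delta$, and so
$$
\|B\cdot\nabla u\|_\mH\lesssim\tau^\delta,\qquad
|D_zu(s,x)-D_zu(s,y)|\lesssim\tau^\delta(1\wedge|z|^\eta)|x-y|.
$$
Subtracting the formulas \eqref{eq:Ito} for $X$ and for $Y$ on $[0,\tau]$, we get
$$
I(f)=I(B\cdot\nabla u)+\int_0^\tau\!\!\int_{\mR^d}
\big(D_zu(s,X_{s-})-D_zu(s,Y_{s-})\big)\widetilde{\mathcal N}(\dif s,\dif z).
$$
By the definition of $\Lambda$ and It\^o's isometry,
$$
\|I(f)\|_{L^2(\Omega)}\lesssim\tau^\delta\Lambda+\tau^\delta
\Big(\int_0^\tau\mE|X_s-Y_s|^2\dif s\int_{\mR^d}(1\wedge|z|^{2\eta})\nu(\dif z)\Big)^{1/2}.
$$
The integral against $\nu$ is finite because $2\eta>\alpha$. With \eqref{eq:XY}
this yields $\Lambda\le c\tau^\delta\Lambda$. Choose $\tau=T/n$ so small that
$c\tau^\delta<1$. Then $\Lambda=0$, and $X=Y$ on $[0,\tau]$ by \eqref{eq:XY} and
right continuity. Repeat the argument on $[\tau,2\tau],\dots,[T-\tau,T]$.
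\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Put $K:=\|b\|_\infty=\sup|b|$. The schemes \eqref{eq:Euler} and all weak
solutions of \eqref{eq:SDE} have drift bounded by $K$, so Section \ref{sec:dens}
applies to them.

\begin{proof}[Proof of Theorem \ref{th:main}]
{\bf (Existence)}

\medskip\noindent
{\bf (Step 1)} We first construct the limit process. Let $A^N_t$ be the drift
integral in \eqref{eq:Euler}. Its paths are $K$-Lipschitz and start at $0$, so
they lie in a fixed compact subset of $C(\mR_+;\mR^d)$. The laws of $X_0$ and $L$
do not depend on $N$. Hence the triples $(X_0,A^N,L)$ are tight in
$\mR^d\times C(\mR_+;\mR^d)\times D(\mR_+;\mR^d)$, where the last two factors
carry the locally uniform and the Skorokhod topology.

By the theorems of Prokhorov and Skorokhod, there is a subsequence, still indexed
by $N$, along which copies $(X^N_0,A^N,L^N)$ of these triples converge almost
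surely. Call the limit $(X_0,A,L)$, and write from now on
$$
X^N:=X^N_0+A^N+L^N,\qquad X:=X_0+A+L.
$$
Since the copies have the original laws, $X^N_t$ still has density $\rho^N_t$,
and $A^N_t=\int_0^tb^N(s,X^N_{\phi_N(s)})\dif s$. Moreover, $X_0\sim\mu_0$ and
$L$ is $\alpha$-stable. In particular, $L$ almost surely has no jump at a given
time $t$. Therefore, for every deterministic sequence $t_N\to t$,
\begin{align}\label{eq:as}
L^N_{t_N}\to L_t\quad\text{and}\quad X^N_{t_N}\to X_t\quad\text{a.s.}
\end{align}

For $r_1,\dots,r_m\le s<t$, the increment $L^N_t-L^N_s$ is independent of
$(X^N_0,A^N_{r_i},L^N_{r_i})_{i\le m}$, and this passes to the limit. So $L$ is
$\alpha$-stable with respect to $\sF_t:=\sigma(X_0,A_r,L_r:r\le t)$. The process
$A$ is adapted and $K$-Lipschitz. Thus $A_t=\int_0^ta_s\dif s$, where
$a_s:=\lim_nn(A_s-A_{(s-1/n)^+})$ if the limit exists and $a_s:=0$ otherwise.
This $a$ is progressively measurable, so $X$ has drift bounded by $K$.

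\medskip\noindent
{\bf (Step 2)} Next we treat the densities. By Theorem \ref{th:key} with $s=0$
and by \eqref{eq:BG}, $X_t$ has a density $\rho_t$ satisfying \eqref{eq:bound}.
By \eqref{eq:as} and Corollary \ref{cor:L1},
\begin{align}\label{eq:L1}
\|\rho^N_{t_N}-\rho_t\|_1\to0\quad\text{whenever }t_N\to t>0.
\end{align}
The choice $t_N=t$ gives the first limit in \eqref{eq:conv}. The second follows
by dominated convergence.

\medskip\noindent
{\bf (Step 3)} It remains to identify the drift. Fix $s>0$, take $N$ so large
that $h\le s$, and abbreviate
$$
\xi_N:=X^N_{\phi_N(s)},\quad r_N:=\rho^N_{\phi_N(s)},\quad
B_N(x):=b(s,x,r_N(x)),\quad B(x):=b(s,x,\rho_s(x)).
$$
By \eqref{eq:as} and \eqref{eq:L1}, $\xi_N\to X_s$ a.s.\ and $r_N\to\rho_s$ in
$L^1$. Every subsequence of $(r_N)$ has a further subsequence converging a.e.
Since $b$ is bounded and continuous in its last variable, it follows that
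$\int|B_N-B|\rho_s\dif x\to0$. For any bounded continuous $g:\mR^d\to\mR^d$,
$$
\mE|B_N(\xi_N)-B(X_s)|\le\int|B_N-g|\,r_N\dif x+\mE|g(\xi_N)-g(X_s)|
+\int|g-B|\,\rho_s\dif x.
$$
The middle term tends to $0$. Replacing $r_N$ by $\rho_s$ in the first term costs
at most $(K+\|g\|_\infty)\|r_N-\rho_s\|_1$. Hence the right side tends to
$2\int|g-B|\rho_s\dif x$, which is as small as we like for a suitable $g$. This
shows that, for each $s>0$,
$$
b^N(s,X^N_{\phi_N(s)})\to b(s,X_s,\rho_s(X_s))\quad\text{in }L^1(\Omega).
$$
By dominated convergence, $A_t=\int_0^tb(s,X_s,\rho_s(X_s))\dif s$ a.s.\ for each
$t$, and by continuity for all $t$ at once. So $(X,L)$ is a weak solution.

\medskip\noindent
{\bf (Uniqueness)} Let $X,X'$ be weak solutions with densities $\rho_t,\rho'_t$
and the same initial density $\rho_0\in L^q$, where $q>d/(\alpha-1)$. In case
{\bf ii)} we take $q=\infty$. Then $\theta:=d/(\alpha q)<1-1/\alpha$. Fix $T>0$.
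The constants below depend only on $d,\alpha,q,K,\ell,T,\|\rho_0\|_q$. By
\eqref{eq:two} with $s=0$ and by \eqref{eq:semi},
\begin{align}\label{eq:apriori}
\|\rho_t\|_q+\|\rho'_t\|_q\lesssim1,\qquad
\|\rho'_t\|_\infty\lesssim t^{-\theta},\qquad t\in(0,T].
\end{align}
Set $F_s(x):=b(s,x,\rho_s(x))\rho_s(x)$, and define $F'_s$ likewise. Take $G=1$,
$s=0$ and $r=t$ in \eqref{eq:Duh}. Since $\nabla p_t$ is odd, Fubini's theorem
gives
\begin{align}\label{eq:mild}
\rho_t=P_t\rho_0-\sum_{i=1}^d\int_0^t\partial_ip_{t-s}*F^i_s\,\dif s\quad\text{a.e.},
\end{align}
and the same holds for $\rho'$ and $F'$.

Fix $z\in\mR^d$, and put
$$
w(t):=\|\rho_t(\cdot+z)-\rho'_t\|_q,\qquad
\omega(z):=\sup_{t,x,u}|b(t,x+z,u)-b(t,x,u)|.
$$
By \eqref{eq:apriori}, $w$ is bounded on $[0,T]$. By \eqref{eq:Lip},
$$
|F_s(x+z)-F'_s(x)|\le\big(K+\ell\rho'_s(x)\big)|\rho_s(x+z)-\rho'_s(x)|
+\omega(z)\rho'_s(x),
$$
and hence $\|F_s(\cdot+z)-F'_s\|_q\lesssim s^{-\theta}w(s)+\omega(z)$.
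Translations commute with convolutions, and $\|\nabla p_t\|_1\le\kappa t^{-1/\alpha}$.
So \eqref{eq:mild} and Young's inequality give
$$
w(t)\lesssim w(0)+\omega(z)+\int_0^t(t-s)^{-1/\alpha}s^{-\theta}w(s)\dif s.
$$
By Lemma \ref{lem:gron}, with a constant independent of $z$,
\begin{align}\label{eq:shift}
\sup_{t\le T}\|\rho_t(\cdot+z)-\rho'_t\|_q\lesssim
\|\rho_0(\cdot+z)-\rho_0\|_q+\omega(z).
\end{align}
Both assertions follow from this estimate.

\begin{itemize}
\item[\bf i)] Take $z=0$. As $T$ is arbitrary, $\rho_t=\rho'_t$ for all $t$. Thus
$X$ and $X'$ solve \eqref{eq:lin} with the same bounded drift
$B(t,x):=b(t,x,\rho_t(x))$. By Lemma \ref{lem:weak} they have the same law.

\item[\bf ii)] Again $\rho=\rho'$, and now \eqref{eq:shift} with $q=\infty$ says
that
$$
\|\rho_t(\cdot+z)-\rho_t\|_\infty\lesssim|z|^{\beta_0},\qquad t\le T,\ z\in\mR^d.
$$
The ball averages defining $\rho_t$ are therefore bounded in $\bC^{\beta_0}$,
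uniformly in the radius and in $t\le T$. They converge almost everywhere, hence
everywhere, and $\sup_{t\le T}\|\rho_t\|_{\bC^{\beta_0}}<\infty$. By
\eqref{eq:Lip},
$$
\sup_{t\le T}\|B(t,\cdot)\|_{\bC^{\beta_0}}\le
\sup_{t,u}\|b(t,\cdot,u)\|_{\bC^{\beta_0}}+\ell\sup_{t\le T}[\rho_t]_{\beta_0}<\infty.
$$
If $X$ and $X'$ share the filtered space, the noise and the initial value, Lemma
\ref{lem:path} shows that they coincide on $[0,T]$, for every $T$.\qedhere
\end{itemize}
\end{proof}

\end{document}
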